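\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\gr}{\mathscr{R}}
\newcommand{\gl}{\mathscr{L}}
\newcommand{\gh}{\mathscr{H}}
\newcommand{\gj}{\mathscr{J}}
\newcommand{\M}{\mathcal{M}^0}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Complete mappings and Graham--Houghton graphs]{Complete mappings and Graham--Houghton graphs: a Hall--Paige theorem for finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete mapping of a semigroup $S$ is a permutation $\alpha$ of $S$ for which $x\mapsto x\cdot\alpha(x)$ is also a permutation. The finite groups with a complete mapping are described by the Hall--Paige theorem. We describe the finite semigroups with a complete mapping, finishing a classification begun by Ara\'ujo, Bentz, Cameron, Hendrey and Kinyon. The answer is read from the Graham--Houghton graphs of the $\gj$-classes. Each graph must satisfy a Hall condition, which provides a balanced set of idempotents. If the $\gj$-class has an odd number of $\gh$-classes and its maximal subgroups have non-trivial cyclic Sylow $2$-subgroups, then these idempotents must also generate a group element of even order in that class. We prove that a finite regular semigroup meets no other obstruction. It follows that existence can be decided in polynomial time, and that every finite idempotent generated regular $*$-semigroup has a complete mapping. We also obtain a near transversal theorem, and apply the criterion to the Brauer, partial Brauer and partial transformation monoids.
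\end{abstract}

\maketitle

\section{Introduction}

A \emph{complete mapping} of a finite semigroup $S$ is a permutation $\alpha$ of $S$ such that the products $x\cdot\alpha(x)$ are pairwise distinct. It amounts to a choice of cells in the multiplication table that uses every row, column and symbol once. Complete mappings of groups were introduced by Mann \cite{Mann} in order to construct orthogonal Latin squares. Hall and Paige \cite{HP} showed that a finite group with a non-trivial cyclic Sylow $2$-subgroup has no complete mapping, and conjectured that all other finite groups have one. This was proved more than fifty years later by Wilcox, Evans and Bray \cite{Wilcox,Evans,BCCSZ}. Asymptotic and random versions have since been established \cite{EMM,MP}.

The problem of extending the Hall--Paige theorem to finite semigroups was taken up by Ara\'ujo, Bentz, Cameron, Hendrey and Kinyon \cite{ABCHK}. They reduced it to the problem of deciding which Rees matrix semigroups $\M[G;I,\Lambda;P]$ have complete mappings. They solved that problem when $G$ has a complete mapping, when $|I||\Lambda|$ is even, when $P$ has no zero entry, and when the semigroup is inverse. Further sufficient conditions allowed them to treat the full transformation, full linear and partition monoids. The case left without a characterization is that in which $G$ has non-trivial cyclic Sylow $2$-subgroups, $|I||\Lambda|$ is odd, and $P$ is arbitrary. Here the positions of the zeros of $P$ interact with the values of its other entries. The purpose of this article is to settle this case, and so to obtain a criterion that applies to every finite semigroup (Theorem~\ref{thm_main}).

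Our approach comes from the work of East and Gray \cite{EG} on generating sets of diagram monoids, which builds on \cite{Graham,Houghton,Gray}. There one passes to a principal factor and regards its idempotents as the edges of a bipartite graph, the Graham--Houghton graph. Small generating sets are found among the perfect matchings of this graph, and the products of a set $F$ of idempotents are read from a digraph $\Delta(S,F)$. Complete mappings are not considered in \cite{EG}, but they turn out to be governed by the same digraph. We take $F$ to be a weighted analogue of a perfect matching. In the outstanding case, a complete mapping exists precisely when some directed cycle of $\Delta(S,F)$ carries a group element of even order, and the choice of $F$ is immaterial.

Most of the work lies in showing that one such cycle is enough. We use the cycle to build two complete mappings of the semigroup of $\gh$-classes, and splice these together to get a complete mapping over a suitable cyclic quotient of $G$. A connectivity property, preserved by the splicing, then lets us pass from this quotient back to $G$.

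The article is organized as follows. Section~\ref{sec_known} records the earlier results, and Section~\ref{sec_factors} gives the reduction to principal factors. In Section~\ref{sec_balanced}, we study balanced sets of idempotents and their digraphs. Section~\ref{sec_lifting} contains the constructions. In Section~\ref{sec_main}, we prove the classification, and deduce a polynomial time test and a near transversal theorem. Section~\ref{sec_star} treats idempotent generated semigroups and regular $*$-semigroups, and Section~\ref{sec_monoids} treats some diagram and transformation monoids.

\section{Complete mappings of groups and Rees matrix semigroups}\label{sec_known}

All groups and semigroups in this article are finite. We refer to \cite{Howie} for Green's relations and the Rees Theorem. Call a group a \emph{Hall--Paige group} if its Sylow $2$-subgroups are trivial or non-cyclic.

\begin{theorem}[Hall and Paige, Wilcox, Evans, Bray \cite{HP,Wilcox,Evans,BCCSZ}]\label{thm_HP}
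A group has a complete mapping if and only if it is a Hall--Paige group.
\end{theorem}

For a group of odd order, the identity map is a complete mapping. The symmetric group $\mathcal S_d$ is a Hall--Paige group unless $d\in\{2,3\}$. We also need the following standard case of Burnside's normal complement theorem.

\begin{theorem}[Burnside]\label{thm_Burnside}
If a group $G$ has a cyclic Sylow $2$-subgroup of order $q>1$, then there is a surjective homomorphism $\chi:G\to\Z_q$ whose kernel has odd order.
\end{theorem}

In this situation, $g\in G$ has even order if and only if $\chi(g)\neq0$.

Let $G$ be a group, and let $P=(p_{\lambda j})$ be a $\Lambda\times I$ matrix over $G\cup\{0\}$ with no zero row or column. The Rees matrix semigroup $\M[G;I,\Lambda;P]$ consists of $0$ and the triples in $I\times G\times\Lambda$. Its non-zero products are
\[
(i,g,\lambda)(j,h,\mu)=(i,gp_{\lambda j}h,\mu)\qquad\text{where $p_{\lambda j}\neq0$.}
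\]
We always write $m=|I|$ and $n=|\Lambda|$. For $A\subseteq I$, put
\[
\Gamma(A)=\{\lambda\in\Lambda: p_{\lambda j}\neq0\text{ for some }j\in A\}.
\]
The relevant form of Hall's condition is
\begin{equation}
m\,|\Gamma(A)|\geq n\,|A|\qquad\text{for all $A\subseteq I$.}\tag{HC}
\end{equation}
The characterizations known so far are as follows.

\begin{theorem}[Ara\'ujo, Bentz, Cameron, Hendrey and Kinyon \cite{ABCHK}]\label{thm_ABCHK}
Let $S=\M[G;I,\Lambda;P]$.
\begin{enumerate}
\item[(i)] If $G$ is a Hall--Paige group or $mn$ is even, then $S$ has a complete mapping if and only if \emph{(HC)} holds.
\item[(ii)] Suppose $P$ has no zero entry, and its first row and column consist of identity elements. Then $S$ has a complete mapping if and only if $G$ is a Hall--Paige group, or $mn$ is even, or some entry of $P$ has even order.
\item[(iii)] If $P$ is an identity matrix, then $S$ has a complete mapping if and only if $G$ is a Hall--Paige group or $m$ is even.
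\end{enumerate}
\end{theorem}

We will not assume Theorem~\ref{thm_ABCHK}, since the constructions needed for the remaining case cover these cases as well.

\section{Transversals: principal factors and quotients}\label{sec_factors}

It is convenient to treat the two factors and their product on an equal footing.

\begin{definition}
The \emph{first}, \emph{second} and \emph{third entries} of a pair $(x,y)$ of elements of a semigroup $S$ are $x$, $y$ and $xy$. A \emph{transversal} of a subset $X\subseteq S$ is a set $T\subseteq X\times X$ such that each of the three entries defines a bijection from $T$ onto $X$. If each defines an injection from $T$ into $X$, then $T$ is a \emph{partial transversal} of $X$.
\end{definition}

So the transversals of $S$ are the graphs of its complete mappings. The next reduction is due to \cite{ABCHK}; we include a short proof. Recall that the principal factor $J^*=J\cup\{0\}$ of a $\gj$-class $J$ is obtained by declaring all products that leave $J$ to be $0$.

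\begin{proposition}\label{prop_factors}
A semigroup $S$ has a complete mapping if and only if each of its $\gj$-classes has a transversal. In this case, $S$ is regular.
\end{proposition}

\begin{proof}
A union of transversals of the $\gj$-classes is a transversal of $S$. Conversely, let $T$ be a transversal of $S$, and put $h(x)=|S^1xS^1|$. For $(x,y)\in T$ we have $h(xy)\leq h(x)$ and $h(xy)\leq h(y)$. The three quantities have the same sum over $T$, so equality always holds. Thus $x$, $y$ and $xy$ generate the same ideal, and $T$ splits into transversals of the $\gj$-classes. In particular, no principal factor has zero multiplication. So all principal factors are completely $0$-simple, and $S$ is regular.
\end{proof}

By the Rees Theorem, we may now concentrate on $S=\M[G;I,\Lambda;P]$ and its non-zero $\gj$-class
\[
D=I\times G\times\Lambda.
\]
This notation is fixed until the end of Section~\ref{sec_lifting}. If $N$ is a normal subgroup of $G$, then reducing $P$ modulo $N$ gives a Rees matrix semigroup over $G/N$, whose non-zero $\gj$-class we denote by $D_N$. The preimages in $D$ of an element of $D_N$ are its \emph{lifts}. We identify $D_G$ with $I\times\Lambda$.

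The following is the usual extension argument for groups \cite{HP}, with a sandwich entry inserted.

\begin{lemma}\label{lem_extension}
If $N$ has a complete mapping and $D_N$ has a transversal, then $D$ has a transversal.
\end{lemma}

\begin{proof}
For each pair in a transversal of $D_N$, choose lifts $(i,g,\lambda)$ and $(j,h,\mu)$ of its first two entries, and put $p=p_{\lambda j}$. For $a,b\in N$ we have
\begin{equation}\label{eq_block}
(i,ga,\lambda)(j,p^{-1}bph,\mu)=(i,gabph,\mu).
\end{equation}
Let $(a,b)$ run over a transversal of $N$. Since $N$ is normal, the three elements in \eqref{eq_block} run once over the lifts of the three entries of the given pair. The pairs obtained in this way form a transversal of $D$.
\end{proof}

\section{Balanced sets of idempotents}\label{sec_balanced}

\begin{definition}[Graham--Houghton graph]
The \emph{Graham--Houghton graph} $\Delta(S)$ is the bipartite graph on $\Lambda\sqcup I$ whose edges are the pairs $(\lambda,j)$ with $p_{\lambda j}\neq0$. We identify the edge $(\lambda,j)$ with the idempotent $(j,p_{\lambda j}^{-1},\lambda)$. For a set $F$ of edges, the digraph $\Delta(S,F)$ of \cite[Section~6]{EG} has an arc $\lambda\to j$ for every edge $(\lambda,j)$, and also an arc $j\to\lambda$ whenever $(\lambda,j)\in F$.
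\end{definition}

These graphs do not depend on the Rees coordinates: their vertices are the $\gl$- and $\gr$-classes in $D$, and each idempotent joins the two classes that contain it. Note that $\Gamma(A)$ is the neighbourhood of $A$ in $\Delta(S)$.

Following Graham and Houghton \cite{Graham,Houghton}, give an arc $\lambda\to j$ the \emph{value} $p_{\lambda j}$, and an arc $j\to\lambda$ the value $p_{\lambda j}^{-1}$. The value of a directed walk is the product, in order, of the values of its arcs. A product of idempotents $(\lambda_1,j_1),\ldots,(\lambda_k,j_k)$ from $F$ is non-zero exactly when
\begin{equation}\label{eq_walk}
j_1\to\lambda_1\to j_2\to\lambda_2\to\cdots\to j_k\to\lambda_k
\end{equation}
is a walk in $\Delta(S,F)$. The product is then $(j_1,g,\lambda_k)$, where $g$ is the value of the walk. It lies in a subgroup exactly when $\lambda_k\to j_1$ is an arc. In that case $(j_1,h,\lambda_k)\mapsto hp_{\lambda_kj_1}$ is an isomorphism from its $\gh$-class to $G$, so the product has the same order as the value of the closed walk obtained by appending this arc to \eqref{eq_walk}.

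\begin{definition}[Balanced set]
A \emph{weighting} is a function $w$ from the edges of $\Delta(S)$ to the non-negative reals such that the weights at each $\lambda\in\Lambda$ sum to $m$, and the weights at each $j\in I$ sum to $n$. A set of edges is \emph{balanced} if it is the support of a weighting. An edge is \emph{admissible} if it belongs to some balanced set.
\end{definition}

When $m=n$, every perfect matching is balanced: give each of its edges weight $m$. The next lemma is a standard consequence of Hall's marriage theorem. It is used in \cite{ABCHK}, and also by Higgins \cite{Higgins} in his study of permutations that map elements to inverses.

\begin{lemma}\label{lem_Hall}
The following are equivalent\emph{:}
\begin{enumerate}
\item[(i)] condition \emph{(HC)} holds\emph{;}
\item[(ii)] there is an integer-valued weighting\emph{;}
\item[(iii)] there is a weighting.
\end{enumerate}
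\end{lemma}

\begin{proof}
Assume (i). Replace each $j\in I$ by $n$ copies and each $\lambda\in\Lambda$ by $m$ copies, joining copies of adjacent vertices. Both parts now have size $mn$. A set of copies whose set of originals is $A\subseteq I$ has at most $n|A|$ members and exactly $m|\Gamma(A)|$ neighbours. So there is a perfect matching, and counting its edges above each edge of $\Delta(S)$ gives (ii). Clearly (ii) implies (iii). Given (iii), the edges meeting $A\subseteq I$ have total weight $n|A|$ and all of them meet $\Gamma(A)$, which gives (i).
\end{proof}

Passing to the opposite semigroup interchanges $I$ and $\Lambda$, and preserves the existence of weightings and of transversals. We refer to this as \emph{duality}.

One balanced set is enough to locate all the admissible edges. This is a version of the Dulmage--Mendelsohn decomposition \cite{DM}.

\begin{lemma}\label{lem_admissible}
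Let $F$ be balanced. An edge is admissible if and only if its ends lie in the same strongly connected component of $\Delta(S,F)$.
\end{lemma}

\begin{proof}
Let $w$ be a weighting with support $F$, and let $(\lambda,j)$ be an edge. Let $A\subseteq I$ and $B\subseteq\Lambda$ consist of the vertices from which $\lambda$ can be reached, so that $\lambda\in B$. Then $\Gamma(A)\subseteq B$, and every edge of $F$ that meets $B$ also meets $A$. Hence
\begin{equation}\label{eq_tight}
m|B|\leq n|A|\leq m|\Gamma(A)|\leq m|B|,
\end{equation}
and equality holds throughout. In any weighting, therefore, the edges meeting $A$ use all the weight available at $B$. So if $(\lambda,j)$ is admissible, then $j\in A$. As $\lambda\to j$ is an arc, the two ends lie in the same component.

Conversely, suppose the arc $\lambda\to j$ lies on a directed cycle. If the cycle has length $2$, then $(\lambda,j)\in F$. Otherwise, add a small $\varepsilon>0$ to $w$ on the edges that the cycle traverses from $\Lambda$ to $I$, and subtract $\varepsilon$ on its other edges, all of which lie in $F$. The result is a weighting that is positive on $(\lambda,j)$.
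\end{proof}

\begin{definition}
A subset $F$ of a $\gj$-class $J$ \emph{generates $2$-torsion in $J$} if some product of elements of $F$ is an element of even order in a subgroup contained in $J$.
\end{definition}

\begin{proposition}\label{prop_torsion}
Suppose $G$ is not a Hall--Paige group, and let $\chi:G\to\Z_q$ be as in Theorem~\ref{thm_Burnside}. For a balanced set $F$, the following are equivalent\emph{:}
\begin{enumerate}
\item[(i)] $F$ generates $2$-torsion in $D$\emph{;}
\item[(ii)] $\Delta(S,F)$ has a directed cycle whose value $g$ satisfies $\chi(g)\neq0$\emph{;}
\item[(iii)] there is no function $f:\Lambda\sqcup I\to\Z_q$ such that $\chi(p_{\lambda j})=f(j)-f(\lambda)$ for all admissible edges $(\lambda,j)$.
\end{enumerate}
In particular, if one balanced set generates $2$-torsion in $D$, then they all do.
\end{proposition}

\begin{proof}
By the discussion of \eqref{eq_walk}, (i) holds if and only if $\chi$ is non-zero on the value of some closed directed walk. The arcs of such a walk decompose into directed cycles, and $\Z_q$ is abelian. So (i) and (ii) are equivalent.

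By Lemma~\ref{lem_admissible}, the edges of a directed cycle are admissible. If a function $f$ as in (iii) exists, then applying $\chi$ to the value of a directed cycle gives a telescoping sum, which is $0$. Thus (ii) implies (iii).

Finally, suppose (ii) fails, so that $\chi$ vanishes on the values of all closed directed walks. Choose a root in each strongly connected component. Let $f(v)$ be the image under $\chi$ of the value of a directed walk to $v$ from the root of its component. This is well defined, since any two such walks can be closed up by the same walk back to the root. For an arc $\lambda\to j$ within a component, we have $f(j)=f(\lambda)+\chi(p_{\lambda j})$. By Lemma~\ref{lem_admissible}, this covers all admissible edges, so (iii) fails.

The last assertion holds because (iii) does not mention $F$.
\end{proof}

\section{Constructing and lifting transversals}\label{sec_lifting}

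Throughout this section, we take $I=\{1,\ldots,m\}$. Edge colourings and linear equations over abelian groups are among the tools of \cite{ABCHK} as well. The additional ingredient here is the following connectivity property.

\begin{definition}[Linked transversal]
Let $T$ be a transversal of $D_N$, and let $\Lambda'=\{\mu':\mu\in\Lambda\}$ be a disjoint copy of $\Lambda$. The \emph{link graph} of $T$ is the bipartite multigraph on $\Lambda\sqcup\Lambda'$ with one edge joining $\lambda$ to $\mu'$ for each pair $((i,g,\lambda),(j,h,\mu))$ in $T$. We say $T$ is \emph{linked} if this graph is connected.
\end{definition}

\subsection{Transversals of $I\times\Lambda$}

We use K\H onig's theorem that the edges of a $k$-regular bipartite multigraph can be partitioned into $k$ perfect matchings. It implies that, for $k\geq2$, deleting an edge does not disconnect its component. Indeed, the union of two of the matchings is a disjoint union of cycles, possibly of length $2$.

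\begin{lemma}\label{lem_band}
Let $w$ be an integer-valued weighting, with support $F$.
\begin{enumerate}
\item[(i)] The set $D_G=I\times\Lambda$ has a transversal.
\item[(ii)] If $m\geq2$, then it has a linked transversal.
\item[(iii)] Suppose $m\geq3$, and let $\phi:\Lambda\to I$ satisfy $(\lambda,\phi(\lambda))\in F$ for all $\lambda$. Then it has a linked transversal that contains the pair $((1,\lambda),(\phi(\lambda),\lambda))$ for every $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace each edge $(\lambda,j)$ of $\Delta(S)$ by $w(\lambda,j)$ parallel edges. Let $W$ be the resulting set of edges, and write $\lambda(e)$ and $j(e)$ for the ends of $e\in W$. By a \emph{labelling} we mean a map $\mu:W\to\Lambda$ that is bijective on the $n$ edges at each $j\in I$. Given a labelling, let $B_\mu$ be the multigraph on $\Lambda\sqcup\Lambda'$ with edge set $W$, in which $e$ joins $\lambda(e)$ to $\mu(e)'$. This multigraph is $m$-regular, so there is a colouring $i:W\to I$ whose colour classes are perfect matchings of $B_\mu$. Put
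\[
T=\big\{\big((i(e),\lambda(e)),\,(j(e),\mu(e))\big):e\in W\big\}.
\]
The third entry of the displayed pair is $(i(e),\mu(e))$. The first and third entries run once over $I\times\Lambda$ by the choice of colouring, and the second entries do so because $\mu$ is a labelling. Thus $T$ is a transversal, and its link graph is $B_\mu$.

(ii) Choose $\mu$ so that $B_\mu$ has as few components as possible. Suppose it is disconnected. Every component meets $\Lambda'$, so there are vertices $\nu'$ and $\xi'$ in different components. Choose $j\in I$, and interchange the labels of the two edges at $j$ that are labelled $\nu$ and $\xi$. This gives another labelling. Its effect on $B_\mu$ is to delete one edge from each of the two components, which leaves each of them connected, and to insert two edges between them. This contradicts minimality.

(iii) For each $\lambda$, fix an edge $e_\lambda\in W$ with ends $\lambda$ and $\phi(\lambda)$. Consider only the labellings with $\mu(e_\lambda)=\lambda$ for all $\lambda$. These exist, since the prescribed labels are distinct. Argue as in (ii), choosing $j\notin\{\phi(\nu),\phi(\xi)\}$, which is possible as $m\geq3$. The interchange then involves none of the edges $e_\lambda$, so we obtain a labelling of the prescribed kind with $B_\mu$ connected. The edges $e_\lambda$ form a perfect matching of $B_\mu$. Give them colour $1$, and apply K\H onig's theorem to the remaining $(m-1)$-regular multigraph. The resulting transversal contains the required pairs.
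\end{proof}

\subsection{Splicing two transversals}

For the rest of this section, $G$ is cyclic and is written additively, and $K$ is a subgroup of $G$. If $t=((i,g,\lambda),(j,h,\mu))$ belongs to a transversal $T$ of $D_K$, we put
\[
p(t)=p_{\lambda j}\qquad\text{and}\qquad p(T)=\sum_{t\in T}p(t).
\]
We stress that these are elements of $G$: they are not reduced modulo $K$.

\begin{definition}
For transversals $T$ and $T'$ of $D_K$, let $\Omega(T,T')$ be the following bipartite multigraph on the disjoint union $T\sqcup T'$. For each $\ell\in\{1,2,3\}$ and $v\in D_K$ there is an edge $(\ell,v)$, which joins the member of $T$ with $\ell$th entry $v$ to the member of $T'$ with $\ell$th entry $v$.
\end{definition}

A cyclic group of even order has no transversal, but it has a partial transversal with only one pair missing; this goes back at least to Paige \cite{Paige}. We will place one of these above each member of $T$, and use $T'$ to collect what is left over.

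\begin{lemma}\label{lem_splice}
Suppose $K$ has even order, and let $\kappa$ be its element of order $2$. Let $T$ and $T'$ be transversals of $D_K$ such that $\Omega(T,T')$ is connected and
\[
p(T)-p(T')=|T|\,\kappa.
\]
Then $D$ has a transversal, which is linked if $T$ is linked.
\end{lemma}

\begin{proof}
For $x=(i,g,\lambda)\in D$ and $a\in K$, write $x+a=(i,g+a,\lambda)$. Assign to each edge $(\ell,v)$ of $\Omega=\Omega(T,T')$ a lift of $v$. At a vertex $t$, denote the lifts on the edges with $\ell=1,2,3$ by $x_t,y_t,z_t$ respectively. Then
\[
x_ty_t=z_t+\delta(t)\qquad\text{for a unique $\delta(t)\in K$.}
\]
Explicitly, $\delta(t)$ is $p(t)$, plus the group coordinates of $x_t$ and $y_t$, minus that of $z_t$. Each edge makes the same contribution at its end in $T$ as at its end in $T'$. So, for every assignment of lifts,
\begin{equation}\label{eq_defect}
\sum_{t\in T}\delta(t)-\sum_{t\in T'}\delta(t)=p(T)-p(T')=|T|\,\kappa.
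\end{equation}

We claim that the lifts can be chosen so that $\delta=\kappa$ on $T$ and $\delta=0$ on $T'$. Take a spanning tree of $\Omega$ with root $t_0\in T'$, and treat the other vertices in decreasing order of their distance from $t_0$ in the tree. At a vertex $t$, change the lift on the tree edge leading towards $t_0$ so that $\delta(t)$ takes the desired value. This is possible because a lift can be shifted by any element of $K$, and it affects no vertex treated earlier. At the end, \eqref{eq_defect} forces $\delta(t_0)=0$. This proves the claim.

Identify $K$ with $\Z_{2h}$, so that $\kappa=h$, and define a permutation $\beta$ of $K\setminus\{0\}$ by
\[
\beta(a)=\begin{cases}a+h&\text{if $1\leq a<h$}\\ a+1-h&\text{if $h\leq a<2h$.}\end{cases}
\]
Modulo $2h$, the element $\kappa+a+\beta(a)$ is $2a$ in the first case and $2a+1$ in the second. So it too runs once over $K\setminus\{0\}$. Now put
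\[
\widehat T=\big\{(x_t+a,\ y_t+\beta(a)):t\in T,\ a\in K\setminus\{0\}\big\}\ \cup\ \big\{(x_t,y_t):t\in T'\big\}.
\]
The third entries of these two kinds of pairs are $z_t+\kappa+a+\beta(a)$ and $z_t$ respectively. Consider an edge $(\ell,v)$ of $\Omega$. Its assigned lift is the $\ell$th entry of the pair supplied by its end in $T'$. Each other lift of $v$ is the $\ell$th entry of exactly one of the pairs supplied by its end in $T$. Hence $\widehat T$ is a transversal of $D$. Since $|K|\geq2$, vertices that are adjacent in the link graph of $T$ are also adjacent in that of $\widehat T$.
\end{proof}

To apply this lemma, we need a supply of connected graphs $\Omega(T,T')$. Let $\gamma$ generate $G/K$, and define a permutation $\sigma$ of $D_K$ by
\[
\sigma(i,g,\lambda)=\begin{cases}(i+1,g,\lambda)&\text{if $i<m$}\\ (1,g+\gamma,\lambda)&\text{if $i=m$.}\end{cases}
\]
The cycles of $\sigma$ are precisely the $\gl$-classes in $D_K$, and $\sigma(x)y=\sigma(xy)$ whenever $xy\neq0$. So if $U$ is a transversal of $D_K$, then so is
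\[
\sigma U=\{(\sigma(x),y):(x,y)\in U\},
\]
and $p(\sigma U)=p(U)$.

\begin{lemma}\label{lem_connected}
Let $T$ and $U$ be transversals of $D_K$, with $T$ linked. Suppose that no two members of $T\setminus U$ have $\gl$-related first entries, and no two have $\gl$-related third entries. Then $\Omega(T,\sigma U)$ is connected.
\end{lemma}

\begin{proof}
For $v\in D_K$, let $t_v$ and $t^v$ be the members of $T$ with first entry $v$ and third entry $v$ respectively. Write $\sim$ for the relation of lying in the same component of $\Omega(T,\sigma U)$.

Suppose $(x,y)\in T\cap U$, and put $z=xy$. The vertex $(\sigma(x),y)$ of $\sigma U$ is adjacent to $t_{\sigma(x)}$, to $(x,y)=t_x=t^z$, and to $t^{\sigma(z)}$. Hence
\[
t_x\sim t_{\sigma(x)}\qquad\text{and}\qquad t^z\sim t^{\sigma(z)}.
\]
By hypothesis, the first of these relations therefore holds for all but at most one $x$ in each cycle of $\sigma$. It follows that $t_u\sim t_v$ whenever $u\mathrel{\gl}v$. In the same way, $t^u\sim t^v$ whenever $u\mathrel{\gl}v$.

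The second and third entries of a pair in $T$ are $\gl$-related. So we have shown that two members of $T$ are $\sim$-related whenever the corresponding edges of the link graph share a vertex. As $T$ is linked, all of $T$ lies in one component. Every vertex of $\sigma U$ has a neighbour in $T$, and the result follows.
\end{proof}

\begin{proposition}\label{prop_even}
If $|K|$ and $|D_K|$ are both even, and $D_K$ has a linked transversal, then $D$ has a linked transversal.
\end{proposition}

\begin{proof}
Let $T$ be a linked transversal of $D_K$. By Lemma~\ref{lem_connected} with $U=T$, the graph $\Omega(T,\sigma T)$ is connected. Since $|T|=|D_K|$ is even, $p(T)-p(\sigma T)=0=|T|\kappa$. Now apply Lemma~\ref{lem_splice}.
\end{proof}

We can now show that a single cycle removes the obstruction in the odd case.

\begin{proposition}\label{prop_odd}
Suppose $G$ is a cyclic $2$-group and $mn$ is odd. Let $F$ be the support of an integer-valued weighting. If $\Delta(S,F)$ has a directed cycle whose value $u$ is not the identity of $G$, then $D$ has a linked transversal.
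\end{proposition}

\begin{proof}
Write the cycle as $j_1\to\lambda_1\to\cdots\to j_k\to\lambda_k\to j_1$, with subscripts taken modulo $k$. Then each $(\lambda_r,j_r)$ belongs to $F$, and
\[
u=\sum_{r=1}^k\big(p_{\lambda_{r-1}j_r}-p_{\lambda_rj_r}\big).
\]
Since $u$ is not the identity, $k\geq2$. As $m$ is odd and $m\geq k$, we have $m\geq3$.

\medskip\noindent\textbf{Case 1:} Suppose first that $u$ has order $2$. Take $K=G$, so that $\kappa=u$. Choose $\phi:\Lambda\to I$ with $(\lambda,\phi(\lambda))\in F$ for all $\lambda$, and with $\phi(\lambda_r)=j_r$ for all $r$. By Lemma~\ref{lem_band}(iii), $I\times\Lambda$ has a linked transversal $T$ containing the pairs
\[
\big((1,\lambda_r),(j_r,\lambda_r)\big)\qquad(1\leq r\leq k).
\]
Let $U$ be obtained from $T$ by replacing these with the pairs
\[
\big((1,\lambda_{r-1}),(j_r,\lambda_r)\big)\qquad(1\leq r\leq k).
\]
The new pairs have non-zero products, because each $(\lambda_{r-1},j_r)$ is an edge. The replacement permutes the first entries, and leaves the second and third entries unchanged. So $U$ is a transversal, and $p(U)-p(T)=u$.

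The $r$th member of $T\setminus U$ has first and third entries equal to $(1,\lambda_r)$, and the $\lambda_r$ are distinct. So $\Omega(T,\sigma U)$ is connected, by Lemma~\ref{lem_connected}. Since $|T|=mn$ is odd,
\[
p(T)-p(\sigma U)=-u=\kappa=|T|\,\kappa.
\]
Lemma~\ref{lem_splice} now gives a linked transversal of $D$.

\medskip\noindent\textbf{Case 2:} Suppose now that $u$ has order at least $4$, and take $K=\langle 2u\rangle$. The image of $u$ in $G/K$ has order $2$. So Case~1, applied to the Rees matrix semigroup over $G/K$, gives a linked transversal of $D_K$. Both $|K|$ and $|D_K|=mn\,|G/K|$ are even, and Proposition~\ref{prop_even} completes the proof.
\end{proof}

\section{Complete mappings of finite semigroups}\label{sec_main}

\subsection{The classification}

Let $J$ be a regular $\gj$-class of a semigroup, containing $m$ $\gr$-classes and $n$ $\gl$-classes. We apply the terminology of Section~\ref{sec_balanced} to $J$ by way of its principal factor $J^*$. A product of elements of $J$ lies in $J$ if and only if it is non-zero in $J^*$, so generating $2$-torsion means the same in both settings.

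\begin{definition}
A regular $\gj$-class is \emph{critical} if $mn$ is odd and its maximal subgroups have non-trivial cyclic Sylow $2$-subgroups.
\end{definition}

\begin{theorem}\label{thm_main}
A finite semigroup has a complete mapping if and only if it is regular and each of its $\gj$-classes $J$ satisfies the following two conditions\emph{:}
\begin{enumerate}
\item[(1)] the Graham--Houghton graph of $J$ satisfies \emph{(HC)}, or equivalently, $J$ has a balanced set of idempotents\emph{;}
\item[(2)] if $J$ is critical, then some balanced set of idempotents of $J$ generates $2$-torsion in $J$.
\end{enumerate}
Moreover, if one balanced set of a critical $\gj$-class generates $2$-torsion in that class, then every balanced set does.
\end{theorem}

\begin{proof}
The equivalence in (1) is Lemma~\ref{lem_Hall}, and the last assertion is part of Proposition~\ref{prop_torsion}. By Proposition~\ref{prop_factors} and the Rees Theorem, it remains to prove that the non-zero $\gj$-class $D$ of $S=\M[G;I,\Lambda;P]$ has a transversal if and only if it satisfies (1) and (2).

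Suppose first that $T$ is a transversal of $D$. For each edge $(\lambda,j)$, let $v(\lambda,j)$ be the number of pairs $((i,g,\lambda),(j,h,\mu))$ in $T$ with these values of $\lambda$ and $j$. The numbers at $\lambda$ sum to $m|G|$, the size of an $\gl$-class, and those at $j$ sum to $n|G|$. So $v/|G|$ is a weighting. This proves (1), and shows that $v$ vanishes on all inadmissible edges.

Assume that $D$ is critical and that (2) fails. Let $\chi:G\to\Z_q$ be as in Theorem~\ref{thm_Burnside}, with kernel $N$. By Proposition~\ref{prop_torsion}, there is a function $f$ with $\chi(p_{\lambda j})=f(j)-f(\lambda)$ on all admissible edges. Since $q$ divides $|G|$,
\begin{equation}\label{eq_vanish}
\sum_{(\lambda,j)}v(\lambda,j)\,\chi(p_{\lambda j})=n|G|\sum_{j\in I}f(j)-m|G|\sum_{\lambda\in\Lambda}f(\lambda)=0.
\end{equation}
The elements of $\Z_q$ sum to $q/2$, and $mn|N|$ is odd. Hence
\[
s:=\sum_{(i,g,\lambda)\in D}\chi(g)=mn|N|\cdot\frac q2=\frac q2\neq0.
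\]
Now sum the identity $\chi(g)+\chi(p_{\lambda j})+\chi(h)=\chi(gp_{\lambda j}h)$ over all pairs in $T$. By \eqref{eq_vanish}, we obtain $s+s=s$, a contradiction. So (2) holds.

Conversely, assume (1) and (2). By Lemma~\ref{lem_Hall}, there is an integer-valued weighting; let $F$ be its support. If $G$ is a Hall--Paige group, then $D$ has a transversal by Lemma~\ref{lem_band}(i), Theorem~\ref{thm_HP}, and Lemma~\ref{lem_extension} with $N=G$.

Otherwise, let $\chi$ and $N$ be as above. As $N$ has odd order, Lemma~\ref{lem_extension} shows that it is enough to find a transversal of $D_N$. So we work in the Rees matrix semigroup over $G/N\cong\Z_q$, which has the same Graham--Houghton graph. If $mn$ is even, then by duality we may assume that $m\geq2$. Lemma~\ref{lem_band}(ii) gives a linked transversal of $I\times\Lambda$, and Proposition~\ref{prop_even} applies with $K=\Z_q$. If $mn$ is odd, then $D$ is critical. By (2) and Proposition~\ref{prop_torsion}, the digraph $\Delta(S,F)$ has a directed cycle whose value has non-zero image in $\Z_q$, and Proposition~\ref{prop_odd} applies.
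\end{proof}

\begin{remark}
A group is a single $\gj$-class with $m=n=1$, and its only idempotent generates no $2$-torsion. So Theorem~\ref{thm_main} contains Theorem~\ref{thm_HP}. The latter is needed in the proof only for maximal subgroups with non-cyclic Sylow $2$-subgroups. In particular, the treatment of critical $\gj$-classes does not depend on the classification of finite simple groups.
\end{remark}

The next example shows that the balanced set in (2) cannot be replaced by the set of all idempotents of $J$.

\begin{example}\label{ex_three}
Let $G=\{1,g\}$ have order $2$. For $x\in\{0,1,g\}$, let $S_x$ be the $19$-element Rees matrix semigroup over $G$ with matrix
\[
\begin{pmatrix}1&1&1\\0&1&g\\0&x&1\end{pmatrix}.
\]
Its non-zero $\gj$-class is critical, and the three diagonal edges form a balanced set $F$. The graph $\Delta(S_x)$ is connected, and the $4$-cycle on rows $1,2$ and columns $2,3$ has value $g$. By the description of products in Section~\ref{sec_balanced}, each $S_x$ is therefore idempotent generated.

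If $x=0$, then $\Delta(S_x,F)$ has no directed cycle of length greater than $2$. If $x\neq0$, then it has exactly one, which uses rows $2,3$ and columns $2,3$ and has value $gx$. So $S_1$ has a complete mapping, while $S_0$ and $S_g$ do not. Note that $S_1$ and $S_g$ have the same maximal subgroups and the same Graham--Houghton graph.
\end{example}

\begin{corollary}
Whether a finite semigroup $S$ has a complete mapping can be decided in polynomial time from its multiplication table.
\end{corollary}

\begin{proof}
Regularity, Green's relations and the orders of group elements can all be computed in polynomial time. A group $G$ has cyclic Sylow $2$-subgroups exactly when it has an element whose order is the $2$-part of $|G|$, so the critical classes can be identified. For each $\gj$-class, the proof of Lemma~\ref{lem_Hall} reduces (1) to a bipartite matching problem on $2mn\leq2|S|$ vertices, and a solution yields a balanced set $F$. By the last assertion of Theorem~\ref{thm_main}, we may test (2) by computing the subsemigroup generated by this one set.
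\end{proof}

\subsection{Near transversals}

Goddyn and Halasz \cite{GH} proved that every finite group $G$ has a partial transversal of size $|G|-1$. Combining this with the splicing argument, we find that each failure of condition (2) costs at most one cell of the multiplication table.

\begin{theorem}
Let $S$ be a finite regular semigroup whose $\gj$-classes all satisfy condition \emph{(1)} of Theorem~\ref{thm_main}, and suppose that exactly $b$ of them fail condition \emph{(2)}. Then $S$ has a partial transversal of size $|S|-b$.
\end{theorem}

\begin{proof}
It suffices to show that, under (HC), the class $D=I\times G\times\Lambda$ has a partial transversal of size $|D|-1$. If $m=n=1$, this is the theorem of Goddyn and Halasz. Otherwise, by duality, we may assume that $m\geq2$. Lemmas~\ref{lem_band}(ii) and~\ref{lem_connected}, applied over the trivial group, give transversals $T$ and $T'=\sigma T$ of $I\times\Lambda$ with $\Omega(T,T')$ connected.

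Let $Q$ be a partial transversal of $G$ of size $|G|-1$. After translating its first entries on the left and its second entries on the right, we may assume that the missing first and second entries are both $1$. Let $c$ be the missing third entry.

Assign to each edge $(\ell,v)$ of $\Omega(T,T')$ a lift of $v$ in $D$. At a vertex $t=((i,\lambda),(j,\mu))$, let $g,h,k$ be the group coordinates of the three lifts, and put $p=p_{\lambda j}$. Consider the requirement
\[
k=gcph\quad\text{if $t\in T$,}\qquad\qquad k=gph\quad\text{if $t\in T'$.}
\]
Either equation can be solved for any one of $g,h,k$ in terms of the other two. So the spanning tree procedure of Lemma~\ref{lem_splice} meets the requirement at every vertex other than a root $t_0\in T'$.

For $t\in T$, take the pairs of factors in \eqref{eq_block} that arise from the members of $Q$. Their entries cover all the lifts of the entries of $t$, except for the three assigned lifts. For $t\in T'\setminus\{t_0\}$, take the pair formed by the first two assigned lifts; its product is the third. Together these pairs form a partial transversal of size $mn(|G|-1)+(mn-1)=|D|-1$.
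\end{proof}

When $b\leq1$, Theorem~\ref{thm_main} shows that this size is the largest possible. We leave open the problem of finding the largest size of a partial transversal in an arbitrary finite semigroup.

\section{Idempotent generated semigroups and regular $*$-semigroups}\label{sec_star}

In many semigroups there is a balanced set that generates everything in $J$ that the idempotents can generate. To recognize this, we use the following result; see also \cite[Section~3]{EG}.

\begin{theorem}[FitzGerald \cite{FitzGerald}]\label{thm_FG}
If a regular element $a$ of a semigroup is a product of idempotents, then it is a product of idempotents from the $\gj$-class of $a$.
\end{theorem}

Say that a Graham--Houghton graph satisfies the \emph{strong Hall condition} if $m|\Gamma(A)|>n|A|$ whenever $\varnothing\neq A\subsetneq I$.

\begin{lemma}\label{lem_all}
Let $J$ be a regular $\gj$-class. The set of all idempotents of $J$ is balanced if either
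\begin{enumerate}
\item[(i)] $\Delta(J^*)$ satisfies the strong Hall condition, or
\item[(ii)] some group of automorphisms of $\Delta(J^*)$ preserves $\Lambda$ and is transitive on it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition (HC) holds, so there is a balanced set $F$. For any $\lambda\in\Lambda$, the set $A$ in \eqref{eq_tight} is non-empty and satisfies $m|\Gamma(A)|=n|A|$. Hence $A=I$: that is, $\lambda$ can be reached from every $j\in I$. By Lemma~\ref{lem_admissible}, every edge is admissible. For each edge choose a weighting that is positive on it, and take the average.

(ii) Put $w(\lambda,j)=n/\deg(j)$ for each edge. The weights at each $j$ sum to $n$, so the total weight is $mn$. By transitivity, the sums at the $n$ vertices of $\Lambda$ are equal, so each is $m$.
\end{proof}

\begin{corollary}\label{cor_IG}
Let $S$ be a finite regular idempotent generated semigroup, each of whose $\gj$-classes satisfies \emph{(i)} or \emph{(ii)} of Lemma~\ref{lem_all}. Then $S$ has a complete mapping.
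\end{corollary}

\begin{proof}
A critical class $J$ contains a group element of order $2$. By Theorem~\ref{thm_FG}, this is a product of idempotents of $J$. Now apply Lemma~\ref{lem_all} and Theorem~\ref{thm_main}.
\end{proof}

\begin{remark}
Gray \cite{Gray} showed that an idempotent generated completely $0$-simple semigroup with $m=n$ satisfies the strong Hall condition exactly when its rank equals its idempotent rank. So equality of these ranks guarantees a complete mapping in such a semigroup. Example~\ref{ex_three} shows that the ordinary Hall condition would not be enough in Corollary~\ref{cor_IG}.
\end{remark}

A \emph{regular $*$-semigroup} is a semigroup with a unary operation satisfying $a^{**}=a=aa^*a$ and $(ab)^*=b^*a^*$. Its \emph{projections} are the idempotents fixed by $*$. Each $\gr$-class and each $\gl$-class contains exactly one projection, and each idempotent $e$ is the product of the projections $ee^*$ and $e^*e$ from its own $\gj$-class; see \cite[Section~5]{EG}.

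\begin{theorem}\label{thm_star}
A finite regular $*$-semigroup $S$ has a complete mapping if and only if each critical $\gj$-class contains a group element of even order that is a product of idempotents of $S$. In particular, every finite idempotent generated regular $*$-semigroup has a complete mapping.
\end{theorem}

\begin{proof}
The projections in a $\gj$-class $J$ form a perfect matching of $\Delta(J^*)$, and hence a balanced set $F$. By Theorem~\ref{thm_FG} and the facts just recalled, an element of $J$ is a product of elements of $F$ if and only if it is a product of idempotents of $S$. The result now follows from Theorem~\ref{thm_main}.
\end{proof}

The cases of Theorem~\ref{thm_star} in which $S$ is aperiodic or inverse were obtained in \cite{ABCHK}.

\section{The Brauer, partial Brauer and partial transformation monoids}\label{sec_monoids}

The \emph{partial Brauer monoid} $\mathcal{PB}_d$ consists of the partitions of $\{1,\ldots,d\}\cup\{1',\ldots,d'\}$ into blocks of size at most $2$, multiplied by concatenating diagrams. The \emph{Brauer monoid} $\mathcal B_d$ is the submonoid in which all blocks have size $2$. The rank of an element is the number of its blocks that meet both rows. Both monoids are regular $*$-semigroups, their $\gj$-classes are determined by rank, and the maximal subgroups in rank $r$ are isomorphic to $\mathcal S_r$; see \cite{EG,DEG}. Every proper ideal of $\mathcal B_d$ is idempotent generated, by \cite{MM} and \cite[Section~8]{EG}.

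The monoid $\mathcal{PT}_d$ of partial transformations of $\{1,\ldots,d\}$, composed from left to right, is regular. Its $\gj$-classes are determined by the size $r$ of the image, and have maximal subgroups $\mathcal S_r$. Its $\gl$-classes are determined by the image itself.

\begin{theorem}
Let $d\geq1$. Every proper ideal of $\mathcal B_d$ has a complete mapping. Each of the monoids $\mathcal B_d$, $\mathcal{PB}_d$ and $\mathcal{PT}_d$ has a complete mapping if and only if $d\notin\{2,3\}$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm_star}. In each of the three monoids, only the classes of rank $r\in\{2,3\}$ can be critical. If $d\in\{2,3\}$, then the group of units fails condition (2) of Theorem~\ref{thm_main}. So suppose $d\notin\{2,3\}$; then any critical class has rank $r<d$.

In $\mathcal B_d$, all elements of rank $r<d$ are products of idempotents, and Theorem~\ref{thm_star} applies.

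Next consider $\mathcal{PB}_d$ and $r\in\{2,3\}$. If $r=d-1$, then $d=4$. This class has four projections, so it is not critical. If $r\leq d-2$, then adjoining singleton blocks gives a rank-preserving semigroup embedding of $\mathcal B_{r+2}$ in $\mathcal{PB}_d$. A group element of order $2$ and rank $r$ in $\mathcal B_{r+2}$ is a product of idempotents, and hence so is its image. Again Theorem~\ref{thm_star} applies.

Finally, conjugation by $\mathcal S_d$ is transitive on the $\gl$-classes in each $\gj$-class of $\mathcal{PT}_d$. By Lemma~\ref{lem_all}(ii), the idempotents of each class form a balanced set. For $2\leq r<d$, some full transformation of rank $r$ is a group element of order $2$. It is a product of idempotents, since every non-invertible full transformation is one \cite{Howie66}. Theorems~\ref{thm_FG} and~\ref{thm_main} complete the proof.
\end{proof}

\begin{remark}
The class of rank $r$ in $\mathcal B_d$ contains $\binom dr(d-r-1)!!$ projections \cite[Section~8]{EG}. So the class of rank $2$ is critical whenever $d\equiv2\pmod4$, and the class of rank $3$ is critical whenever $d\equiv3\pmod4$. The first examples below the group of units occur in $\mathcal B_6$ and $\mathcal B_7$, with $45$ and $105$ projections respectively. They fall outside all three parts of Theorem~\ref{thm_ABCHK}.
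\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCHK} J.~Ara\'ujo, W.~Bentz, P.~J. Cameron, K.~Hendrey and M.~Kinyon. Complete mappings of semigroups. Preprint, arXiv:2608.25092, 2026.

\bibitem{BCCSZ} J.~N. Bray, Q.~Cai, P.~J. Cameron, P.~Spiga and H.~Zhang. The Hall--Paige conjecture, and synchronization for affine and diagonal groups. \emph{J. Algebra}, 545:27--42, 2020.

\bibitem{DEG} I.~Dolinka, J.~East and R.~D. Gray. Motzkin monoids and partial Brauer monoids. \emph{J. Algebra}, 471:251--298, 2017.

\bibitem{DM} A.~L. Dulmage and N.~S. Mendelsohn. Coverings of bipartite graphs. \emph{Canad. J. Math.}, 10:517--534, 1958.

\bibitem{EG} J.~East and R.~D. Gray. Diagram monoids and Graham--Houghton graphs: idempotents and generating sets of ideals. \emph{J. Combin. Theory Ser. A}, 146:63--128, 2017.

\bibitem{EMM} S.~Eberhard, F.~Manners and R.~Mrazovi\'c. An asymptotic for the Hall--Paige conjecture. \emph{Adv. Math.}, 404, 2022.

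\bibitem{Evans} A.~B. Evans. The admissibility of sporadic simple groups. \emph{J. Algebra}, 321:105--116, 2009.

\bibitem{FitzGerald} D.~G. FitzGerald. On inverses of products of idempotents in regular semigroups. \emph{J. Austral. Math. Soc.}, 13:335--337, 1972.

\bibitem{GH} L.~Goddyn and K.~Halasz. All group-based Latin squares possess near transversals. \emph{J. Combin. Des.}, 28:358--365, 2020.

\bibitem{Graham} R.~L. Graham. On finite $0$-simple semigroups and graph theory. \emph{Math. Systems Theory}, 2:325--339, 1968.

\bibitem{Gray} R.~Gray. Hall's condition and idempotent rank of ideals of endomorphism monoids. \emph{Proc. Edinb. Math. Soc.}, 51:57--72, 2008.

\bibitem{HP} M.~Hall and L.~J. Paige. Complete mappings of finite groups. \emph{Pacific J. Math.}, 5:541--549, 1955.

\bibitem{Higgins} P.~M. Higgins. Balanced weightings and permutation matchings applied to the monoid of order-preserving mappings. Preprint, arXiv:2610.01912, 2026.

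\bibitem{Houghton} C.~H. Houghton. Completely $0$-simple semigroups and their associated graphs and groups. \emph{Semigroup Forum}, 14:41--67, 1977.

\bibitem{Howie66} J.~M. Howie. The subsemigroup generated by the idempotents of a full transformation semigroup. \emph{J. London Math. Soc.}, 41:707--716, 1966.

\bibitem{Howie} J.~M. Howie. \emph{Fundamentals of Semigroup Theory}. Clarendon Press, Oxford, 1995.

\bibitem{MM} V.~Maltcev and V.~Mazorchuk. Presentation of the singular part of the Brauer monoid. \emph{Math. Bohem.}, 132:297--323, 2007.

\bibitem{Mann} H.~B. Mann. The construction of orthogonal Latin squares. \emph{Ann. Math. Statistics}, 13:418--423, 1942.

\bibitem{MP} A.~M\"uyesser and A.~Pokrovskiy. A random Hall--Paige conjecture. \emph{Invent. Math.}, 240, 2025.

\bibitem{Paige} L.~J. Paige. A note on finite abelian groups. \emph{Bull. Amer. Math. Soc.}, 53:590--593, 1947.

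\bibitem{Wilcox} S.~Wilcox. Reduction of the Hall--Paige conjecture to sporadic simple groups. \emph{J. Algebra}, 321:1407--1428, 2009.

\end{thebibliography}

\end{document}
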